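\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\II}{\mathbb I}
\newcommand{\IR}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}

\title[Convex sets and groups homeomorphic to Hilbert spaces]{Convex sets and groups homeomorphic to\\ Hilbert spaces, without local convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a non-separable convex subset of an arbitrary linear metric space is homeomorphic to a Hilbert space if and only if it is a completely metrizable absolute retract. This solves both problems posed by Banakh and Cauty, who treated Fr\'echet spaces, and completes the topological classification of closed convex absolute retracts in complete linear metric spaces. The same method shows that every completely metrizable ANR-group is a Hilbert manifold, which extends a theorem of Dobrowolski and Toru\'nczyk to all densities. Without completeness, we obtain homotopy dense embeddings into Hilbert manifolds.
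\end{abstract}
\maketitle

Which convex sets and which topological groups have the topology of a Hilbert space is one of the oldest questions of infinite-dimensional topology. For closed convex sets in Fr\'echet spaces (that is, in locally convex complete linear metric spaces) the answer is known. Its separable part is due to Klee \cite{Klee} and to Dobrowolski and Toru\'nczyk \cite{DT1}, \cite{DT2}, and its non-separable part to Banakh and Cauty \cite{BC}.

\begin{theorem}[Klee--Dobrowolski--Toru\'nczyk--Banakh--Cauty]\label{BC}
In a Fr\'echet space, non-separable completely metrizable convex sets are homeomorphic to Hilbert spaces, and every non-empty closed convex set has the topological type of $[0,1]^n\times[0,1)^m\times\ell_2(\kappa)$, where $n\le\w$, $m\le 1$ and $\kappa$ are cardinals.
\end{theorem}

We write $\ell_2(\kappa)$ for the Hilbert space of Hilbert dimension $\kappa$, and put $\II=[0,1]$ and $\IR_+=[0,\infty)$. A {\em linear metric space} is a metrizable real topological vector space, taken with an invariant metric. A {\em Hilbert manifold} is a metrizable space locally homeomorphic to some $\ell_2(\kappa)$, with $\kappa$ finite or infinite. The abbreviations AR and ANR refer to absolute (neighborhood) retracts for metrizable spaces.

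In the separable case local convexity can be replaced by the AR-property \cite{DT1}, \cite{DT2}.

\begin{theorem}[Dobrowolski--Toru\'nczyk]\label{DT}
Let $C$ be a separable closed convex AR in a complete linear metric space. If $C$ is not locally compact, then it is homeomorphic to $\ell_2(\w)$. If $C$ is compact and infinite-dimensional, then it is homeomorphic to $\II^\w$. Moreover, every separable completely metrizable ANR-group is a Lie group or an $\ell_2(\w)$-manifold.
\end{theorem}

The non-separable argument of \cite{BC} rests on an operator version of the Josefson--Nissenzweig theorem, so it needs many continuous linear functionals. Problems 1 and 2 of \cite{BC} ask whether its conclusion holds for convex ARs in general linear metric spaces, or at least for complete linear metric ARs. Our main result answers both questions.

\begin{theorem}\label{convex}
A non-separable convex subset of a linear metric space is homeomorphic to a Hilbert space if and only if it is a completely metrizable AR.
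\end{theorem}

Both conditions are obviously necessary. The AR-condition holds automatically in locally convex spaces, by Dugundji's theorem, but not in general: Cauty's example \cite{Ca} yields a complete linear metric space $L$ which is not an AR, and then $L\times\ell_2(\w_1)$ is not an AR either. Theorem~\ref{convex} supplies the non-separable case of the following classification, whose proof is finished in Section~\ref{s:class}.

\begin{theorem}\label{class}
A closed convex subset $C$ of a complete linear metric space is an AR if and only if it is homeomorphic to $[0,1]^n\times[0,1)^m\times\ell_2(\kappa)$ for some cardinals $n\le\w$, $m\le1$ and $\kappa$. Also, a complete linear metric space is homeomorphic to a Hilbert space if and only if it is an AR.
\end{theorem}

Our argument makes little use of the linear structure and does not need commutativity. It therefore also answers Problem 7.3 of \cite{HR}.

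\begin{theorem}\label{groups}
A topological group is a Hilbert manifold if and only if it is a completely metrizable ANR.
\end{theorem}

Theorems~\ref{convex} and \ref{groups} come from one statement, which also covers incomplete spaces. Let $X$ be a space of uncountable density $\kappa$. We say that $X$ is of
\begin{itemize}
\item {\em type} (C) if $X$ is a convex subset of a linear metric space;
\item {\em type} (M) if $X$ is a locally path-connected submonoid of a metrizable topological group and every neighborhood of the unit in $X$ has density $\kappa$.
\end{itemize}
A subset $X\subset Y$ is {\em homotopy dense} if there is a homotopy $(h_t)_{t\in\II}:Y\to Y$ with $h_0=\id_Y$ and $h_t(Y)\subset X$ for $t>0$.

\begin{theorem}\label{general}
Let $X$ be an ANR of type {\rm(C)} or {\rm(M)} and of density $\kappa>\w$. Then $X$ is homeomorphic to a homotopy dense subset of an $\ell_2(\kappa)$-manifold $Y$. If $X$ is completely metrizable, we can take $Y=X$. If $X$ is an AR, then $Y$ is homeomorphic to $\ell_2(\kappa)$.
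\end{theorem}

Theorem~\ref{convex} is contained in Theorem~\ref{general}. To deduce Theorem~\ref{groups}, let $G$ be a completely metrizable ANR-group. Its identity component $G_0$ is open and is generated by each of its neighborhoods of the unit. So either $G_0$ is separable and Theorem~\ref{DT} applies, or $G_0$ is of type (M) and Theorem~\ref{general} applies. The converse implication in Theorem~\ref{groups} is standard.

We shall recognize Hilbert manifolds by Toru\'nczyk's criterion. Given a family of sets $\U$, two maps $f,g$ with the same domain are {\em $\U$-near} if each pair $\{f(a),g(a)\}$ lies in a member of $\U$. A space $X$ has
\begin{itemize}
\item the {\em locally finite approximation property} (LFAP) if every open cover $\U$ of $X$ admits maps $f_n:X\to X$, $n\in\w$, that are $\U$-near to $\id_X$ and whose images form a locally finite indexed family;
\item the {\em $\kappa$-discrete $m$-cells property} if for every open cover $\U$ of $X$, any maps $\varphi_\alpha:\II^m\to X$, $\alpha<\kappa$, are $\U$-near to maps whose images form a discrete indexed family.
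\end{itemize}
The criterion was proved in \cite{Tor1}, \cite{Tor2}. We use it in the form given in \cite{BZ} and \cite[\S4]{BR}.

\begin{theorem}[Toru\'nczyk]\label{Tor}
Let $Y$ be a completely metrizable ANR of density $\kappa\ge\w$ which has LFAP and the $\kappa$-discrete $m$-cells property for all $m\in\w$. Then $Y$ is an $\ell_2(\kappa)$-manifold. If $Y$ is also an AR, then it is homeomorphic to $\ell_2(\kappa)$.
\end{theorem}

Banakh and Zarichnyy \cite{BZ} proved Theorem~\ref{convex} and the non-separable case of Theorem~\ref{groups} under the extra hypothesis of LFAP. Thus the main task is to establish LFAP, and for this neither completeness nor the ANR-property is needed.

\begin{theorem}\label{approx}
Every space of type {\rm(C)} or {\rm(M)} and of density $\kappa>\w$ has LFAP and the $\kappa$-discrete $m$-cells property for all $m\in\w$.
\end{theorem}

Theorems~\ref{approx} and \ref{general} are proved in Section~\ref{s:pf}. The plan is to move each point $x$ along $x\gamma$, where $\gamma$ is a ray of small diameter that eventually leaves every ball of a fixed radius. Countably many such rays lie in a separable subgroup $H$, so points never leave their $H$-cosets. Paracompactness of the coset space then lets us treat all these separable cosets at once.

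Several devices are borrowed. Small translations by elements of a separated set, and the passage from uniform covers to arbitrary ones through a sequence of scales, go back to \cite{DT2}; see also \cite{BZ}. Perturbation along a polygonal ray, with a parameter depending on the point, appears in \cite{BC}, and so does the reduction of convex sets to cones. Lemmas~\ref{ray} and \ref{exhaust} below take the place of the Banach space theory used there.

\section{Escaping rays}

In this section and the next, $G$ is a metrizable topological group with unit $e$ and a compatible left-invariant metric $d$. Put $|x|=d(x,e)$, so that $d(x,xy)=|y|$ and $|xy|\le|x|+|y|$. By $B(x,\e)$ and $B(A,\e)$ we denote the open $\e$-neighborhoods of a point $x$ and of a set $A$, and $d(A,A')$ is the infimum of the distances between points of $A$ and points of $A'$. All maps are continuous.

A {\em ray} is a map $\gamma:\IR_+\to G$ with $\gamma(0)=e$. It is {\em $\delta$-escaping} if for every $g\in G$ we have $d(\gamma(t),g)\ge\delta$ for all sufficiently large $t$. A submonoid $M\subset G$ is called {\em rich} if for every $\e>0$ the path-component of $e$ in $M\cap B(e,\e)$ is not separable.

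\begin{lemma}\label{ray}
If $M$ is a rich submonoid of $G$ and $\e>0$, then for some $\delta>0$ the set $M\cap B(e,\e)$ contains a $\delta$-escaping ray.
\end{lemma}

\begin{proof}
The path-component of $e$ in $M\cap B(e,\e/2)$ is not separable. So for some $\eta>0$ it contains an uncountable set $Z$ whose points are at mutual distances $\ge4\eta$. For $z\in Z$ fix a path from $e$ to $z$ in $M\cap B(e,\e/2)$, and let $P_z$ be its image. As $P_z$ is compact, there is $\delta_z\in(0,\eta/2]$ such that $|aba^{-1}|<\eta$ whenever $a\in P_z$ and $|b|<2\delta_z$. After passing to an uncountable subset of $Z$, we may assume that one number $\delta\in(0,\eta/2]$ serves as $\delta_z$ for all $z\in Z$.

\begin{claim}\label{c1}
Let $w\in Z$ and let $K\subset G$ be a non-empty compact set. Then $d(P_wz\cup zP_w,K)\ge2\delta$ for all but finitely many $z\in Z$.
\end{claim}

\begin{proof}
Let $a\in P_w$ and $k\in K$. If $d(az,k)<2\delta$, then $d(z,a^{-1}k)<\eta$. If $d(za,k)<2\delta$, then $za=kb$ with $|b|<2\delta$. Hence $z=ka^{-1}(aba^{-1})$ and $d(z,ka^{-1})<\eta$. So all exceptional points $z$ lie in the $\eta$-neighborhood of the compact set $P_w^{-1}K\cup KP_w^{-1}$. This neighborhood is covered by finitely many open $2\eta$-balls, each containing at most one point of $Z$.
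\end{proof}

For $z,w\in Z$ put
$$A(z,w)=zP_w\cup P_zw\subset M\cap B(e,\e).$$
This is the image of a path that goes from $z$ to $zw$ and then to $w$.

\begin{claim}\label{c2}
For every non-empty compact $K\subset G$ and every infinite $S\subset Z$ there is $z\in S$ such that the set $\{w\in Z:d(A(z,w),K)\ge2\delta\}$ is infinite.
\end{claim}

\begin{proof}
We may assume that $S$ is countable. By Claim~\ref{c1}, for each $w\in Z$ there is $z\in S$ with $d(zP_w,K)\ge2\delta$. Since $Z$ is uncountable, one point $z\in S$ does this for uncountably many $w$. By Claim~\ref{c1} with the roles of $z$ and $w$ exchanged, all but finitely many of these $w$ also satisfy $d(P_zw,K)\ge2\delta$.
\end{proof}

We now choose infinite sets $S_n\subset Z$ and points $z_n\in S_n$, starting with $S_0=Z$. Suppose that $S_n$ and the points $z_i$, $i<n$, are known. Then so is the compact set
$$K_n=\{e\}\cup\bigcup_{i\le n-2}A(z_i,z_{i+1}).$$
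Claim~\ref{c2} gives $z_n\in S_n$ for which $S_{n+1}=\{w\in Z:d(A(z_n,w),K_n)\ge2\delta\}$ is infinite.

Put $A_n=A(z_n,z_{n+1})$. Since $z_{n+1}\in S_{n+1}$, we have $d(A_n,A_i)\ge2\delta$ for $i\le n-2$. Let $\gamma$ run through $P_{z_0}$ from $e$ to $z_0$ on $[0,1]$, and through $A_n$ from $z_n$ to $z_{n+1}$ on $[n+1,n+2]$. An open $\delta$-ball meets at most two of the sets $A_n$, so $\gamma$ is $\delta$-escaping.
\end{proof}

\section{Locally finite approximations in groups}

The aim of this section is to prove

\begin{lemma}\label{key}
For every rich submonoid $M\subset G$ there is a closed separable subgroup $H\subset G$ with the following property. If $\U$ is a family of open subsets of $G$ and $O=\bigcup\U$, then there are maps $f_n:O\to O$, $n\in\w$, such that
\begin{enumerate}
\item each $f_n$ is $\U$-near to $\id_O$;
\item $f_n(x)\in x\cdot(M\cap H)$ for all $x\in O$ and $n\in\w$;
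\item the family $(f_n(O))_{n\in\w}$ is locally finite in $O$.
\end{enumerate}
\end{lemma}

A separable metric space is the union of an increasing sequence of open sets, each covered by finitely many $\delta$-balls. We need a version of this fact that works in all cosets of a separable subgroup simultaneously.

\begin{lemma}\label{exhaust}
Let $H$ be a closed separable subgroup of $G$ and let $\delta>0$. There is an increasing open cover $(W_n)_{n\in\w}$ of $G$ such that for all $n\in\w$ and $x\in G$ one can find a neighborhood $N$ of $x$ and a finite set $F\subset G$ with $NH\cap W_n\subset B(F,\delta)$.
\end{lemma}

\begin{proof}
The quotient map $q:G\to G/H=\{xH:x\in G\}$ is open. The space $G/H$ is metrizable, by the distance between cosets in a right-invariant metric of $G$. Hence it has a base $\bigcup_{n\in\w}\B_n$, where $\B_0\subset\B_1\subset\cdots$ are locally finite families of non-empty open sets. For each member $V$ of this base pick $p_V\in q^{-1}(V)$. Let $\{h_i:i\in\w\}$ be dense in $H$, and put
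$$W_n=\bigcup_{V\in\B_n}\;\bigcup_{i\le n}\;q^{-1}(V)\cap B(p_Vh_i,\delta).$$
These sets are open and increase with $n$.

To see that they cover $G$, take $y\in G$. Since $q$ is open, there is a basic set $V$ with $q(y)\in V\subset q(B(y,\delta))$. Then the coset $p_VH$ meets $B(y,\delta)$, so $p_Vh_i\in B(y,\delta)$ for some $i$. Thus $y\in q^{-1}(V)\cap B(p_Vh_i,\delta)$, and $y\in W_n$ for large $n$.

Finally, given $n$ and $x$, take a neighborhood $N'$ of $q(x)$ that meets only finitely many sets $V\in\B_n$. Let $F$ consist of the points $p_Vh_i$ for these $V$ and for $i\le n$. Then $N=q^{-1}(N')$ satisfies $NH=N$ and $N\cap W_n\subset B(F,\delta)$.
\end{proof}

An escaping ray in $H$ pushes the whole group off each set $W_n$, with some room to spare.

\begin{lemma}\label{push}
Let $\gamma$ be a $\delta$-escaping ray in a closed separable subgroup $H\subset G$. There are an increasing open cover $(W_n)_{n\in\w}$ of $G$ and maps $\tau_n:G\to\IR_+$ such that
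$$x\,\gamma(\tau_n(x))\,u\notin W_n$$
for all $n\in\w$, $x\in G$ and $u\in H$ with $|u|<\delta/3$.
\end{lemma}

\begin{proof}
Take the cover given by Lemma~\ref{exhaust} for the number $\delta/3$, and fix $n$. For $x\in G$ choose an open neighborhood $N_x$ of $x$ and a finite set $F$ with $N_xH\cap W_n\subset B(F,\delta/3)$. Shrinking $N_x$, we can arrange that $d(y^{-1}p,x^{-1}p)<\delta/3$ for all $y\in N_x$ and $p\in F$. Choose $T_x\ge0$ such that $d(\gamma(t),x^{-1}p)\ge\delta$ for all $t\ge T_x$ and $p\in F$.

Let $y\in N_x$, $t\ge T_x$ and $u\in H$ with $|u|<\delta/3$. For every $p\in F$,
$$d(y\gamma(t)u,p)=d(\gamma(t)u,y^{-1}p)\ge d(\gamma(t),x^{-1}p)-|u|-d(x^{-1}p,y^{-1}p)>\delta/3.$$
As $y\gamma(t)u\in N_xH$, it follows that $y\gamma(t)u\notin W_n$.

Now let $(\lambda_x)_{x\in G}$ be a locally finite partition of unity with $\lambda_x=0$ outside $N_x$, and put $\tau_n=\sum_xT_x\lambda_x$. For each $y\in G$ there is $x$ with $y\in N_x$ and $\tau_n(y)\ge T_x$. So $\tau_n$ is as required.
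\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Put $\e_0=1$. Using Lemma~\ref{ray}, choose inductively a $\delta_k$-escaping ray $\gamma_k$ in $M\cap B(e,\e_k)$, and put $\e_{k+1}=\min\{\e_k/2,\delta_k/3\}$. The closed subgroup $H$ generated by all these rays is separable. For each $k$, Lemma~\ref{push} applied to $\gamma_k$ and $H$ gives a cover $(W_{k,n})_{n\in\w}$ and maps $\tau_{k,n}$. Define
$$h_{k,n}:G\times\II\to G,\qquad h_{k,n}(x,s)=x\,\gamma_k\big(s\,\tau_{k,n}(x)\big).$$
Then $h_{k,n}(x,0)=x$, and $h_{k,n}(x,s)$ is obtained from $x$ by right multiplication by an element of $M\cap H\cap B(e,\e_k)$.

Let $\U$ and $O$ be given. The function
$$r(x)=\sup\{t\in(0,1]:B(x,t)\subset U\mbox{ for some }U\in\U\}$$
is positive and $1$-Lipschitz on $O$. Put $\nu(x)=\log_2(6/r(x))$. For $k\in\w$ and $x\in O$ with $k\le\nu(x)\le k+1$, let
$$a=\min\{1,\,2(k+1-\nu(x))\},\qquad b=\min\{1,\,2(\nu(x)-k)\},$$
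and define
$$f_n(x)=h_{k+1,n}\big(h_{k,n}(x,a),\,b\big).$$
If $\nu(x)$ is an integer $j$, the two applicable formulas both give $h_{j,n}(x,1)$. So $f_n:O\to G$ is well-defined and continuous, and it satisfies (2). Next,
$$d(x,f_n(x))<2^{-k}+2^{-k-1}\le3\cdot2^{-\nu(x)}=r(x)/2.$$
This proves that $f_n(O)\subset O$ and that (1) holds. It also gives $r(f_n(x))<2r(x)$, that is,
\begin{equation}\label{scale}
\nu(x)<\nu(f_n(x))+1.
\end{equation}

At least one of the numbers $a,b$ equals $1$. If $b=1$, then $f_n(x)\notin W_{k+1,n}$ by Lemma~\ref{push} with $u=e$. If $a=1$, then $f_n(x)=x\gamma_k(\tau_{k,n}(x))u$ with $u\in H$ and $|u|<\e_{k+1}\le\delta_k/3$, so $f_n(x)\notin W_{k,n}$. In both cases
\begin{equation}\label{miss}
f_n(x)\notin W_{k,n}\cap W_{k+1,n}.
\end{equation}

To check (3), fix $y\in O$ and an integer $l>\nu(y)$. For a sufficiently large $n_0$ the open set
$$V=\{z\in O:\nu(z)<l\}\cap\bigcap_{j\le l+1}W_{j,n_0}$$
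contains $y$. Suppose that $f_n(x)\in V$ for some $x\in O$ and $n\ge n_0$. By \eqref{scale}, the integer part $k$ of $\nu(x)$ is at most $l$. Hence $V\subset W_{k,n}\cap W_{k+1,n}$, which contradicts \eqref{miss}. So $V$ misses $f_n(O)$ for all $n\ge n_0$.
\end{proof}

\section{Proofs of Theorems~\ref{approx} and \ref{general}}\label{s:pf}

Let $X$ be a space of type (C) or (M) and of density $\kappa>\w$. Denote by $E$ the ambient linear metric space or group. Replacing $E$ by its completion (the two-sided completion in the case of a group), we assume that $E$ is completely metrizable.

\begin{lemma}\label{relLFAP}
There is a closed separable subgroup $H\subset E$, which is a linear subspace in case {\rm(C)}, with the following property. If $\U$ is a family of open subsets of $E$ whose union $O$ contains $X$, then there are maps $f_n:X\to X$, $n\in\w$, which are $\U$-near to $\id_X$, whose images form a locally finite family in $O$, and which satisfy
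$$f_n(x)\in xH\;\mbox{ in case {\rm(M)}},\qquad f_n(x)\in[\tfrac12,2]\cdot x+H\;\mbox{ in case {\rm(C)}}.$$
\end{lemma}

\begin{proof}
In case (M) the monoid $X$ is rich, since the path-components in question are neighborhoods of the unit in $X$. So it suffices to restrict to $X$ the maps given by Lemma~\ref{key}.

In case (C) we pass to a cone, as in \cite[\S3]{BC}. By convexity,
$$M=\{(tx,t):x\in X,\;t\ge0\}$$
is a submonoid of the additive group $G=E\times\IR$. Let $P$ be the path-component of $0$ in $M\cap B(0,\e)$. For each $v\in M$ the segment from $0$ to $v/j$ lies in $B(0,\e)$ when $j$ is large. Hence $M=\bigcup_{j\ge1}jP$, and $P$ is not separable. Thus $M$ is rich. Let $\tilde H\subset G$ be the subgroup given by Lemma~\ref{key}, and let $H$ be the closed linear span of its projection to $E$.

Given $\U$, consider the family of open subsets of $G$
$$\{(tx,t):x\in U,\;c<t<2c\},\qquad U\in\U,\;c>0.$$
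Its union is $\tilde O=\{(tx,t):x\in O,\;t>0\}$. Let $\tilde f_n:\tilde O\to\tilde O$ be the maps that Lemma~\ref{key} provides for this family. For $x\in X$ the point $\tilde f_n(x,1)$ belongs to $M\cap\tilde O$, so we can write
$$\tilde f_n(x,1)=\big(t_n(x)f_n(x),\,t_n(x)\big)$$
with maps $f_n:X\to X$ and $t_n:X\to(0,\infty)$. Condition (1) of Lemma~\ref{key} shows that $f_n$ is $\U$-near to $\id_X$ and that $\frac12<t_n(x)<2$. Condition (2) gives $t_n(x)f_n(x)\in x+H$.

Let $y\in O$. By condition (3), the compact set $\{(ty,t):\frac12\le t\le2\}$ has a neighborhood that meets only finitely many sets $\tilde f_n(\tilde O)$. This neighborhood contains $\{(tz,t):z\in V,\;\frac12\le t\le2\}$ for some neighborhood $V$ of $y$. Then $V$ meets only finitely many sets $f_n(X)$.
\end{proof}

Discrete families of cells in groups and convex sets were first constructed in \cite{BZ}. We need discreteness at points outside $X$ as well, and the control over $f_n$ in Lemma~\ref{relLFAP} makes a short proof possible.

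\begin{lemma}\label{cells}
Let $\U$, $O$ and $(f_n)_{n\in\w}$ be as in Lemma~\ref{relLFAP}. For any maps $\varphi_\alpha:\II^m\to X$, $\alpha<\kappa$, there are maps $\psi_\alpha:\II^m\to X$ and numbers $n(\alpha)\in\w$ such that $\psi_\alpha$ is $\U$-near to $\varphi_\alpha$ and the sets $f_{n(\alpha)}(\psi_\alpha(\II^m))$, $\alpha<\kappa$, form a discrete family in $O$.
\end{lemma}

\begin{proof}
Let $\rho$ be a compatible right-invariant metric on $E$. We choose points $z_\alpha\in X$ by transfinite induction. At step $\alpha<\kappa$, let $E_\alpha$ be the closed subgroup (in case (C), the closed linear subspace) generated by $H$, the sets $\varphi_\beta(\II^m)$, $\beta\le\alpha$, and the points $z_\beta$, $\beta<\alpha$. Its density is at most $\max\{\w,|\alpha|\}<\kappa$.

In case (M), no neighborhood of the unit in $X$ is contained in $E_\alpha$. Since $\II^m$ is compact, we can take $z_\alpha\in X\setminus E_\alpha$ so close to the unit that $\psi_\alpha=z_\alpha\cdot\varphi_\alpha$ is $\U$-near to $\varphi_\alpha$. Put $D_\alpha=z_\alpha E_\alpha$. By right invariance, $\rho(D_\alpha,E_\alpha)=\rho(z_\alpha,E_\alpha)>0$.

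In case (C), take any $z_\alpha\in X\setminus E_\alpha$, and then $s\in(0,1)$ so small that $\psi_\alpha=(1-s)\varphi_\alpha+sz_\alpha$ is $\U$-near to $\varphi_\alpha$. Put $D_\alpha=[\frac s2,2s]\cdot z_\alpha+E_\alpha$. The compact set $[\frac s2,2s]\cdot z_\alpha$ misses $E_\alpha$, so again $\rho(D_\alpha,E_\alpha)>0$.

In both cases $D_\beta\subset E_\alpha$ for $\beta<\alpha$, and $f_n(\psi_\alpha(\II^m))\subset D_\alpha$ for {\em every} $n$. Choose $n(\alpha)\ge1$ with $\rho(D_\alpha,E_\alpha)\ge1/n(\alpha)$. The compact sets $K_\alpha=f_{n(\alpha)}(\psi_\alpha(\II^m))$ are then pairwise disjoint. Those with $n(\alpha)=n$ lie in $f_n(X)$ and are at mutual distances $\ge1/n$. Since $(f_n(X))_{n\in\w}$ is locally finite in $O$, so is $(K_\alpha)_{\alpha<\kappa}$. A locally finite family of pairwise disjoint compact sets is discrete.
\end{proof}

Theorem~\ref{approx} is the case $Y=X$ of the next lemma.

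\begin{lemma}\label{between}
If $X\subset Y\subset E$ and $X$ is homotopy dense in $Y$, then $Y$ has LFAP and the $\kappa$-discrete $m$-cells property for all $m\in\w$.
\end{lemma}

\begin{proof}
Given an open cover $\V$ of $Y$, choose a family $\U$ of open subsets of $E$ whose trace on $Y$ is a cover of $Y$ that star-refines $\V$. By homotopy density, some map $g:Y\to X$ is $\U$-near to $\id_Y$. Let $f_n$ be given by Lemma~\ref{relLFAP}. The maps $f_n\circ g$ are $\V$-near to $\id_Y$, and their images form a locally finite family in $Y$.

Given maps $\varphi_\alpha:\II^m\to Y$, $\alpha<\kappa$, apply Lemma~\ref{cells} to the maps $g\circ\varphi_\alpha$. Consecutive terms of the sequence $\varphi_\alpha$, $g\circ\varphi_\alpha$, $\psi_\alpha$, $f_{n(\alpha)}\circ\psi_\alpha$ are $\U$-near. So the maps $f_{n(\alpha)}\circ\psi_\alpha$ are $\V$-near to $\varphi_\alpha$, and their images form a discrete family in $Y$.
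\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We first find a completely metrizable ANR $Y\subset E$ in which $X$ is homotopy dense. If $X$ is completely metrizable, take $Y=X$. In general, we use two results of \cite{Tor0}: every ANR is homotopy dense in some completely metrizable ANR, and homotopy dense subsets of ANRs are ANRs. Let $Y'$ be a completely metrizable ANR in which $X$ is homotopy dense. By Lavrentiev's theorem, $\id_X$ extends to a homeomorphism of a $G_\delta$-set $Y''\subset Y'$ onto a subset $Y\subset E$. Since $X\subset Y''\subset Y'$, the set $X$ is homotopy dense in $Y''$ and $Y''$ is homotopy dense in $Y'$. So $Y$ is as required.

The space $Y$ has density $\kappa$. By Lemma~\ref{between} and Theorem~\ref{Tor}, it is an $\ell_2(\kappa)$-manifold. If $X$ is an AR, then $Y$ is contractible, hence an AR, and so $Y$ is homeomorphic to $\ell_2(\kappa)$.
\end{proof}

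\section{Proof of Theorem~\ref{class}}\label{s:class}

All the model spaces are ARs. Conversely, let $C$ be a closed convex AR in a complete linear metric space $(L,d)$. Theorem~\ref{convex} applies if $C$ is not separable, Theorem~\ref{DT} if $C$ is separable and not locally compact, and Theorem~\ref{BC} if $C$ lies in a finite-dimensional subspace. These cases already give the second assertion of Theorem~\ref{class}, because locally compact linear spaces are finite-dimensional.

It remains to treat a separable, locally compact, infinite-dimensional set $C$. This case needs no new idea. We combine Klee's approach through the recession cone \cite{Klee} with Toru\'nczyk's characterization of the Hilbert cube \cite{TorQ}: a compact AR is homeomorphic to $\II^\w$ if, for each $m$, any two maps of $\II^m$ into it can be approximated by maps with disjoint images.

Assume that $0\in C$, and put $R=\{v\in L:\IR_+\cdot v\subset C\}$. Since $C$ is closed and convex, $R$ is a closed convex cone, $C+R=C$, and
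\begin{equation}\label{rec}
\mbox{if $x_j\in C$, $0<t_j\to0$ and $t_jx_j\to v$, then $v\in R$.}
\end{equation}

\begin{claim}\label{c3}
If $R=\{0\}$, then $C$ is compact.
\end{claim}

\begin{proof}
Choose $r>0$ such that $K=\{x\in C:d(x,0)\le r\}$ is compact. Given a sequence $(x_j)$ in $C$, let $t_j$ be the largest number in $(0,1]$ with $t_jx_j\in K$. Then $t_j=1$ or $d(t_jx_j,0)=r$. Passing to a subsequence, assume that $t_j\to t$ and $t_jx_j\to v$. If $t=0$, then $d(v,0)=r$, while $v\in R$ by \eqref{rec}. This is impossible, so $t>0$ and $x_j\to v/t$.
\end{proof}

We distinguish two cases.
\smallskip

1) $R=-R$. Then $R$ is a locally compact linear subspace, so it has finite dimension $k$. The quotient map of a complete linear metric space by a closed locally convex subspace has a continuous section \cite{Mi}. Applying this to $\pi:L\to L/R$ and using $C+R=C$, we see that $\pi(C)$ is closed and that $C$ is homeomorphic to $\pi(C)\times\IR^k$. Hence $\pi(C)$ is a locally compact infinite-dimensional convex AR. It contains no half-line issuing from $0$, so it is compact by Claim~\ref{c3} applied to $\pi(C)$. By Theorem~\ref{DT}, $C$ is homeomorphic to $\II^\w\times\ell_2(k)$.
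\smallskip

2) There is $v\in R$ with $-v\notin R$. Then the map
$$C\times\IR_+\to C,\qquad (x,t)\mapsto x+tv,$$
is proper. Indeed, suppose that $x_j+t_jv$ converges. If $t_j\to\infty$ along a subsequence, then $x_j/t_j\to-v$ along it, contrary to \eqref{rec}. So $(t_j)$ is bounded and $(x_j,t_j)$ has a convergent subsequence.

Let $\hat C=C\cup\{\infty\}$ be the one-point compactification of $C$, which is metrizable. Fix a proper map $\mu:C\to\IR_+$ and put $\chi(s)=\min\{1,\max\{0,s\}\}$. For $T\in\IR_+$ define $g_T:\hat C\to C$ by $g_T(\infty)=Tv$ and
$$g_T(x)=\big(1-\chi(\mu(x)-T-1)\big)\,x+T\chi(\mu(x)-T)\,v\qquad\mbox{for }x\in C.$$
The point $g_T(x)$ depends continuously on $(x,T)$. If $\mu(x)\le T$, then $g_T(x)=x$. If $\mu(x)>T$, then $g_T(x)$ lies in $x+\IR_+v$ or in $C+Tv$. By properness, in the latter situation both $x$ and $g_T(x)$ lie in any prescribed neighborhood of $\infty$ once $T$ is large. Thus $g_T\to\id_{\hat C}$ uniformly as $T\to\infty$, and $C$ is homotopy dense in $\hat C$. A metrizable space with a homotopy dense AR is itself an AR, by Hanner's domination theorem \cite{Ha}. So $\hat C$ is an AR.

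Any two maps $\II^m\to\hat C$ can be approximated by maps into $C$, and then by piecewise affine maps $\varphi,\psi:\II^m\to C$. The images of $\varphi$ and $\psi$ lie in a finite-dimensional linear subspace $F$. For $z\in C\setminus F$ and small $s>0$, the map $(1-s)\psi+sz$ is close to $\psi$ and its image misses $F$. Consequently, $\hat C$ is homeomorphic to $\II^\w$. The Hilbert cube is homogeneous and homeomorphic to its own cone, so $C=\hat C\setminus\{\infty\}$ is homeomorphic to $\II^\w\times[0,1)$. \qed

\section{Open Problems}

Lemmas~\ref{ray} and \ref{exhaust} use an invariant metric on the ambient group. They therefore do not cover metrizable convex sets in non-metrizable topological vector spaces, and we have not been able to decide the following question, even for locally convex spaces.

\begin{problem}
Does Theorem~\ref{convex} hold for convex subsets of arbitrary Hausdorff topological vector spaces?
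\end{problem}

Banakh and Repov\v s \cite{BR} extended the results of \cite{BZ} to coset spaces, again under the hypothesis of LFAP. They call a subgroup $K\subset G$ {\em balanced} if for every neighborhood $U$ of the unit there is a neighborhood $V$ of the unit with $KV\subset UK$. Our right translations do not descend to $G/K$ in general.

\begin{problem}
Let $K$ be a balanced completely metrizable ANR-subgroup of a metrizable group $G$, and suppose that $G/K$ is a completely metrizable ANR. Must $G/K$ be a Hilbert manifold?
\end{problem}

\end{document}
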